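\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\BB{\mathcal{B}}
\def\UU{\mathcal{U}}
\def\AAA{\mathcal{A}}
\def\RR{\mathcal{R}}
\def\real{\mathbb{R}}
\def\Ker{\mathrm{Ker}\,}
\def\Per{\mathrm{Per}}
\def\hJ{\widehat J}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\begin{document}

\title[Transverse regularity of topological classes]{Transverse regularity of topological classes of piecewise expanding unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baladi and Smania identified the smooth deformations of piecewise expanding unimodal maps with the families tangent to a continuous distribution of hyperplanes. We find the exact set of maps near which this holds, and show that on this set the topological classes form a H\"older foliation. We compute the optimal H\"older exponent of every holonomy from multipliers of periodic orbits. For piecewise $C^2$ maps the distribution is log-Lipschitz, and on no open set does it have a better modulus. The holonomies are then rigid: one which is absolutely continuous, or quasisymmetric, or H\"older with every exponent less than one, is a $C^1$ diffeomorphism, and the maps that it matches are smoothly conjugate on their attractors.
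\end{abstract}
\maketitle

\section{Introduction}

Topological conjugacy partitions a space of dynamical systems into {\it topological classes}, and a smooth family that stays in one class is called a {\it smooth deformation}. When the classes are hypersurfaces, one would also like to know how they fit together. Given two families $f_t$ and $g_s$ which cross the classes, the {\it holonomy} sends $t$ to the parameter $H(t)$ for which $g_{H(t)}$ is conjugate to $f_t$. Its regularity decides which metric features of a bifurcation diagram pass from one family to another.

For holomorphic systems, the $\lambda$-lemma of Ma\~n\'e, Sad and Sullivan \cite{MSS} gives transverse regularity for free. The laminations by hybrid classes of quadratic-like maps \cite{L} and of analytic unimodal maps \cite{ALM} have quasisymmetric holonomies for this reason. On the other hand, Avila and Moreira \cite{AM} proved that the second lamination is far from absolutely continuous.

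No such tool exists for piecewise expanding unimodal maps. In this setting Baladi and Smania \cite{BS} proved that, near a stably expansive map, the smooth deformations are the families tangent to the kernel of an explicit functional $J(f,\cdot)$ (see Section~3). At the maps which they call good, they showed that this ``horizontal'' distribution is continuous, and constructed deformations in every horizontal direction. Grotta-Ragazzo and Smania \cite{GS} extended the manifold structure of the classes to maps with several branches and discontinuities, and proved that infinitesimal conjugacies are log-Lipschitz in the phase variable. These results describe one class at a time. About the dependence on the class, the best statement that we know of is the continuity indicated at the end of \cite{BS}.

Theorem~\ref{foliation} (Section~4) gives the exact range of the characterization in \cite{BS}. It holds near a piecewise $C^1$ map if and only if the critical point is either not periodic, or periodic with one-sided multipliers $a$ and $-b$ such that $1/a+1/b<1$. We call such maps {\it tame}. Near a tame map the classes form a foliation with charts which are bi-H\"older with any exponent less than one. Theorem~\ref{loglip} (Section~4) makes the characterization quantitative for piecewise $C^2$ maps: the distribution is log-Lipschitz, and the distance from an arbitrary family to a deformation is bounded by a power of $\int|J(f_t,\partial_tf_t)|\,dt$. The log-Lipschitz modulus is optimal on every open set (Corollary~\ref{optimal}).

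We then turn to individual holonomies. Theorem~\ref{exponent} (Section~5) says that the supremum of the local H\"older exponents of $H$ equals
$$\inf_t\ \inf_q\ \frac{\text{Lyapunov exponent of the orbit of $g_{H(t)}$ corresponding to $q$}}{\text{Lyapunov exponent of $q$ under $f_t$}},$$
where $q$ runs over the periodic orbits in the attractor of $f_t$, the postcritical one excepted. (We do not decide when the supremum is attained.) Theorem~\ref{rigid} (Section~6) says that, for piecewise $C^2$ maps, $H$ has a finite nonzero left derivative at a parameter $t$ exactly when $f_t$ and $g_{H(t)}$ are smoothly conjugate on their attractors. It also says that $H$ cannot be absolutely continuous or quasisymmetric unless this happens for all $t$. So the quasisymmetry supplied by the $\lambda$-lemma fails here in every nontrivial case.

The proofs rest on an exact relation, formula (\ref{pp}), between the increments of $H$ and those of the conjugacy at the critical value. Several ingredients are borrowed. Proposition~\ref{alpha} is a locally uniform version of the log-Lipschitz theorem of \cite{GS}, with a different proof, and \cite{GS} already combines that modulus with Osgood's inequality in phase space. The condition $1/a+1/b<1$ is the harmonic mean condition known from Lasota--Yorke inequalities \cite{EG}. Deducing smoothness of a conjugacy from absolute continuity, or from differentiability at one point, is classical for expanding circle maps \cite{SS}, \cite{Cui}. Parameter and phase space were compared in transversal families by Schnellmann \cite{Sch}, in order to prove that the critical point is almost surely typical. Our statements hold at every parameter and do not use typicality.

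Finally, topological entropy is the logarithm of a holonomy, the one to the tent family. Corollary~\ref{entropy} therefore gives its optimal H\"older exponent along transversal families and decides when it is singular. For entropy as a function of the external angle see Tiozzo \cite{Ti}, and for the quadratic family see Dobbs and Mihalache \cite{DM}, where the ratio of entropy to a Lyapunov exponent also appears.

\section{Preliminaries}

Put $I=[-1,1]$, $c=0$, $I_L=[-1,0]$ and $I_R=[0,1]$. Subintervals of $I$ are compact and nondegenerate unless written otherwise. As in \cite{BS}, $\BB^k$ is the Banach space of continuous $v\colon I\to\real$ with $v(-1)=v(1)$ which are $C^k$ on $I_L$ and on $I_R$, and $|v|_k$ is the larger of the two $C^k$ norms. The subspace where $v(\pm1)=0$ is $\BB^k_0$. For $k\ge1$, let $\UU^k$ be the set of $f\in\BB^k$ with
$$f(\pm1)=-1,\qquad f(c)<1,\qquad Df>1\text{ on }I_L,\qquad Df<-1\text{ on }I_R.$$
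It is open in $-1+\BB_0^k$. (The maps with $f(c)=1$, allowed in \cite{BS}, form a single class on its boundary.) A {\it family in $\UU^k$} is a $C^1$ map from a parameter interval to $\UU^k$. We write
$$c_n=f^n(c),\qquad Q(\theta)=[c_1-\theta,c_1],$$
and $f\sim g$ when $f$ and $g$ are topologically conjugate. The conjugacy $h$ from $f$ to $g$ is increasing and fixes $c$, and we put
$$G(\theta)=|h(Q(\theta))|.$$

All estimates are local in $f$. We write $1<\lambda\le|Df|\le\Lambda$, and $C$ denotes constants which may change from line to line. If $f\in\UU^2$ and $f^n$ is monotone on $[x,y]$, we have the usual distortion bound
\begin{equation}\label{dist}
\big|\log (Df^n(x)/Df^n(y))\big|\le C|f^n(x)-f^n(y)|.
\end{equation}

If $c$ has prime period $p$, the one-sided derivatives of $f^p$ at $c$ have opposite signs. We denote them by $a>1$ and $-b<-1$. We say that $f$ is {\it tame} if $c$ is not periodic or
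$$\frac1a+\frac1b<1.$$
The good maps of \cite{BS} are defined by the stronger inequality $\min(a,b)>2$.

\begin{pro}\label{grow}
Let $f_0\in\UU^1$ be tame. There are $N\ge1$, $\eta>0$ and $\vartheta<1$ such that, for all $f$ near $f_0$:
\begin{itemize}
\item[A.] Each interval $Z$ with $|Z|\le2\eta$ can be cut into at most two intervals $Z_i$ on which a common iterate $f^n$, $1\le n\le N$, is monotone and satisfies $\sum_i|Z_i|/|f^n(Z_i)|\le\vartheta$.
\item[B.] For each interval $Z$ there is $n\ge1$ with $f^n(Z)\supset Q(\eta)$.
\end{itemize}
\end{pro}

\begin{proof}
If $c$ is not interior to $Z$, take $n=1$ and do not cut. Otherwise cut at $c$ and take $n=N$, where $N=p$ if $c$ has period $p$ for $f_0$, and $2\lambda^{-N}<1$ if $c$ is not periodic for $f_0$. For small $\eta$ and $f$ near $f_0$, the map $f^N$ is monotone on $[-2\eta,0]$ and on $[0,2\eta]$. In the periodic case its derivatives there are close to $a$ and $-b$. This gives A.

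By A, $|f^n(Z)|\ge|Z|/\vartheta$ when $|Z|\le2\eta$. So every interval has an iterate longer than $2\eta$. Its further iterates grow until one has $c$ in its interior, and the next one contains $Q(\eta)$.
\end{proof}

The {\it attractor} of a tame map is $\AAA(f)=\bigcup_{n\ge0}f^n(Q(\eta))$. By B it is the set of points having an iterated preimage in every interval. So it does not depend on $\eta$, and conjugacies preserve it.

Finitely many of the intervals $f^n(Q(\eta))$ cover $\AAA(f)$. Indeed, take $m\ge1$ with $f^m(Q(\eta))\supset Q(\eta)$. Then $f^{jm}(Q(\eta))=[y_j,c_1]$, where $y_j$ is nonincreasing, with limit $y$. If $y_j>y$ for all $j$, then $f^m>y$ on $(y,c_1]$ and $f^m(y)=y$. Expansion near $y$ then gives $y_{j+1}>y_j$ for large $j$, which is absurd.

Let $\Per(f)$ be the set of periodic points in $\AAA(f)$ which are not on the forward orbit of $c$. It is dense in $Q(\eta)$, because every subinterval of $Q(\eta)$ has an iterate covering it. A point $q\in\Per(f_0)$ has a preimage in the interior of $Q(\eta)$, whose orbit avoids $c$. Hence {\it the continuation of $q$ lies in $\AAA(f)$ for all $f$ near $f_0$.}

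If $q$ has period $m$, put $\chi_f(q)=\frac1m\log|Df^m(q)|$. For conjugate tame maps define
$$\gamma(f,g)=\inf_{q\in\Per(f)}\frac{\chi_g(h(q))}{\chi_f(q)}.$$
Every ergodic measure of a continuous interval map is a weak limit of measures on periodic orbits \cite[Theorem 10.4]{Bl}. If $\mu$ is ergodic, nonatomic and carried by $\AAA(f)$, these orbits eventually meet the interior of $\AAA(f)$ and lie in $\Per(f)$. Since $\mu(\{c\})=0$, we obtain
\begin{equation}\label{blokh}
\int\log|Dg\circ h|\,d\mu\ \ge\ \gamma(f,g)\int\log|Df|\,d\mu .
\end{equation}

We next recall some kneading theory \cite{MT}, in a form suited to our purpose. Let $\Sigma$ be the compact space of sequences $\omega=\omega_1\omega_2\dots$ in the letters $L,R$, with shift $\sigma$. We write $\omega<\omega'$ if, at the first place where they differ, $\omega$ has an $L$ preceded by an even number of $R$'s, or an $R$ preceded by an odd number. We call $\omega$ {\it maximal} if $\sigma^n\omega\le\omega$ for all $n$.

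For $v\in\BB^1$ and $s\in\{L,R\}$, let $v_s$ be the $C^1$ extension of $v|I_s$ to $\real$ which is affine on each side of $I_s$. If $f\in\UU^1$, then $f_L^{-1}$ and $f_R^{-1}$ are contractions mapping $I$ into itself. So
$$\pi_f(\omega)=\lim_{n\to\infty}f_{\omega_1}^{-1}\circ\dots\circ f_{\omega_n}^{-1}(0)\in I$$
is defined for {\it every} $\omega\in\Sigma$, and is continuous in $(f,\omega)$.

We call $\omega$ an {\it itinerary} of $x$ if $f^{i-1}(x)\in I_{\omega_i}$ for all $i\ge1$. This is a closed condition on $(f,x,\omega)$, and it implies $x=\pi_f(\omega)$. If $x<y$, every itinerary of $x$ is smaller than every itinerary of $y$. If $f\sim g$, then $h(x)=\pi_g(\omega)$ for any itinerary $\omega$ of $x$. So $h$ is unique and, by compactness of $\Sigma$, $h(x)$ is continuous in $(f,g,x)$.

Let $K(f)$ be the set of itineraries of $c_1$. It is compact and upper semicontinuous in $f$. Put $\nu(f)=\min K(f)$ and $\bar\nu(f)=\max K(f)$. The itineraries of $x$ tend to $\nu(f)$ as $x\uparrow c_1$. Taking points $x$ whose orbits avoid $c$, we see that $\nu(f)$ is maximal.

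If $c$ is not periodic, $K(f)$ is a point. If $c$ has period $p$, then $K(f)$ consists of all concatenations of two words $\mathsf a,\mathsf b$ of length $p$ which differ only in the last letter. We let $\mathsf a$ be the one with an even number of $R$'s, so that $\nu(f)=\mathsf{aaa}\dots$ and $\bar\nu(f)=\mathsf{baa}\dots$. The sequence $\nu(f)$ is periodic exactly when $c$ is, with the same period, so it determines the kneading invariant. As the preimages of $c$ are dense, $f\sim g$ if and only if $\nu(f)=\nu(g)$.

\begin{pro}\label{knead}
Let $f,g\in\UU^1$ and let $\omega$ be maximal.
\begin{itemize}
\item[A.] If $\omega<\nu(f)$, then $\omega$ is an itinerary of $\pi_f(\omega)$, and $\pi_f(\omega)<c_1$.
\item[B.] If $\nu(f)\le\omega\le\bar\nu(f)$, then $\omega\in K(f)$.
\item[C.] If $f_t$ is a family and $\nu(f_{t_1})<\omega<\nu(f_{t_2})$, then $\omega\in K(f_t)$ for some $t$ between $t_1$ and $t_2$.
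\item[D.] If $\pi_g(\nu(f))=g(c)$, then $\pi_g(\omega')=g(c)$ for all $\omega'\in K(f)$.
\end{itemize}
\end{pro}

\begin{proof}
A. We show by induction on the length that each subword of $\omega$ begins some itinerary. Suppose that $\omega_{i+1}\dots\omega_n$ begins an itinerary $\omega'$ of $y$. If $y>c_1$, then $\sigma^i\omega<\nu(f)<\omega'$, so $\nu(f)$ begins with the same word and we may replace $y$ by $c_1$. Now $y\le c_1$ has a preimage in $I_{\omega_i}$, which completes the induction. By closedness $\omega$ is an itinerary, and $\omega<\nu(f)$ forces $\pi_f(\omega)<c_1$.

B. We may assume that $c$ is periodic. The inequalities show that $\omega$ begins with $\mathsf a$ or $\mathsf b$, and that in either case $\sigma^p\omega\ge\nu(f)$. Since all shifts of $\omega$ are at most $\bar\nu(f)$, the argument can be repeated indefinitely.

C. The sets $\{t:\bar\nu(f_t)<\omega\}$ and $\{t:\nu(f_t)>\omega\}$ are open and disjoint. The first omits $t_2$ and the second omits $t_1$. So some intermediate $t$ is in neither, and B applies.

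D. We may assume that $c$ has period $p$ for $f$. The points $x_i=\pi_g(\sigma^{i-1}\nu(f))$ satisfy $x_{jp+1}=g(c)$, hence $x_{jp}=c$. As $g_L(c)=g_R(c)$, we have $x_{i+1}=g_{\omega'_i}(x_i)$ for all $i$ and all $\omega'\in K(f)$. So $\pi_g(\omega')=x_1$.
\end{proof}

\section{The functionals $J(f,\cdot)$ and $J_\omega(f,\cdot)$}

\subsection{Definitions and positivity}

For bounded $v$, the functional of \cite{BS} is
$$J(f,v)=\sum_{0\le i<p}\frac{v(c_i)}{Df^i(c_1)},$$
where $p$ is the prime period of $c$, or $p=\infty$ if $c$ is not periodic. Its kernel is the space of {\it horizontal} directions. If $0\le w\le1=w(c)$ and $w$ is supported close enough to $c$, then $J(f,w)>0$.

For $\omega\in\Sigma$ define
$$\Phi_\omega(f)=f(c)-\pi_f(\omega),\qquad J_\omega(f,v)=v(c)+\sum_{i\ge1}\frac{v_{\omega_i}(x_i)}{Df_{\omega_1}(x_1)\cdots Df_{\omega_i}(x_i)},$$
where $x_i=\pi_f(\sigma^{i-1}\omega)$. The series converges geometrically, so $J_\omega(f,\cdot)\in(\BB^1)^*$ is continuous in $(f,\omega)$. The finite compositions defining $\pi_f(\omega)$ are $C^1$ in $f$. Their derivatives in the direction $v$ converge to $v(c)-J_\omega(f,v)$, uniformly on compact sets of $f$. Hence $\Phi_\omega$ is $C^1$ on $\UU^1$, and
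$$d\Phi_\omega(f)=J_\omega(f,\cdot).$$

For $\omega\in K(f)$ we have
\begin{equation}\label{kappa}
J_\omega(f,\cdot)=\kappa_f(\omega)J(f,\cdot).
\end{equation}
Here $\kappa_f=1$ if $c$ is not periodic. Otherwise, grouping the terms in blocks of length $p$ gives $\kappa_f(\omega)=1+\sum_{j\ge1}(m_1\cdots m_j)^{-1}$, where $m_j=a$ or $-b$ according as the $j$th word of $\omega$ is $\mathsf a$ or $\mathsf b$. In particular
\begin{equation}\label{ends}
\kappa_+:=\kappa_f(\nu(f))=\frac a{a-1},\qquad \kappa_-:=\kappa_f(\bar\nu(f))=\frac a{a-1}\Big(1-\frac1a-\frac1b\Big).
\end{equation}
If $\kappa_->0$, the contractions $x\mapsto1+x/a$ and $x\mapsto1-x/b$ preserve $[\kappa_-,\kappa_+]$, so all values of $\kappa_f$ lie in this interval. Thus {\it $f$ is tame if and only if $\kappa_f>0$ on $K(f)$.}

\begin{pro}\label{pos}
Let $f_0$ be tame and let $w\in\BB^1_0$ satisfy $J(f_0,w)>0$. Then
$$C^{-1}\le J_\omega(f,v)\le C$$
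for all $(f,v,\omega)$ in a neighborhood of $\{f_0\}\times\{w\}\times K(f_0)$. Every $f$ near $f_0$ is tame and satisfies $J(f,w)\ge C^{-1}$. The normalized functional
$$\hJ(f,\cdot)=J(f,\cdot)/J(f,w)\in(\BB^1)^*$$
is continuous in $f$ near $f_0$.
\end{pro}

\begin{proof}
The first claim follows from (\ref{kappa}), continuity and compactness. For $f$ near $f_0$ it applies to all $\omega\in K(f)$. Taking $\omega=\nu(f)$, for which $1\le\kappa_f(\omega)\le\lambda/(\lambda-1)$, we bound $J(f,w)$ from below. Then $\kappa_f>0$ on $K(f)$, so $f$ is tame. Finally, $\hJ(f,\cdot)=J_\omega(f,\cdot)/J_\omega(f,w)$ for every $\omega\in K(f)$, and $K$ is upper semicontinuous.
\end{proof}

\subsection{Solutions of the twisted cohomological equation}

If $\alpha$ is bounded and $\alpha(c)=0$, the series defining $J$ telescopes to give
\begin{equation}\label{tele}
J(f,\ \alpha\circ f-Df\cdot\alpha)=0.
\end{equation}
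Conversely, by \cite[Proposition 3.1]{BS}, if $J(f,v)=0$ there is a unique bounded $\alpha$ with
\begin{equation}\label{tce}
\alpha(c)=0,\qquad v=\alpha\circ f-Df\cdot\alpha\quad\text{on }I,
\end{equation}
and $\sup|\alpha|\le|v|_0/(\lambda-1)$. Put $\ell(r)=r\log(6/r)$, an increasing function on $[0,2]$.

\begin{pro}\label{alpha}
Let $f_0\in\UU^2$ be tame. For $f$ near $f_0$ in $\UU^2$ and $v\in\BB^1$ with $J(f,v)=0$, the solution of (\ref{tce}) satisfies $|\alpha(x)-\alpha(y)|\le C|v|_1\,\ell(|x-y|)$.
\end{pro}

\begin{proof}
Assume $|v|_1=1$. For $Z=[x,y]$ put $s(Z)=(\alpha(y)-\alpha(x))/(y-x)$. If $f$ is monotone on $Z$, then $Df(x)$ and $Df(y)$ differ by $O(|Z|)$ from the mean slope of $f$ on $Z$. Subtracting the equations (\ref{tce}) at $x$ and $y$ therefore gives $|s(f(Z))-s(Z)|\le C$.

For a large constant $M$, let $e\in[0,\infty)$ be the smallest number such that $|Z||s(Z)|\le M\ell(|Z|)+e$ for all $Z$. If $M\ell(2\eta)\ge2\sup|\alpha|$, intervals longer than $2\eta$ satisfy this inequality without the term $e$. For the others, Proposition~\ref{grow}.A and the concavity of the logarithm give
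\begin{align*}
|Z||s(Z)|&\le CN|Z|+\sum_i|Z_i||s(f^n(Z_i))|\\
&\le CN|Z|+M\sum_i|Z_i|\log\frac6{|f^n(Z_i)|}+\vartheta e
\ \le\ CN|Z|+M|Z|\log\frac{6\vartheta}{|Z|}+\vartheta e .
\end{align*}
If $M|\log\vartheta|\ge CN$, we conclude that $e\le\vartheta e$. So $e=0$.
\end{proof}

\section{The foliation by topological classes}

\begin{thm}[Exact range of the theory]\label{foliation}
For $f_0\in\UU^1$ the following are equivalent.
\begin{itemize}
\item[A.] The map $f_0$ is tame.
\item[B.] The horizontal distribution is continuous at $f_0$: for some $w\in\BB^1_0$, the functional $\hJ(f,\cdot)$ is defined near $f_0$ and continuous at $f_0$.
\item[C.] In some neighborhood of $f_0$, a family $g_t$ stays in one topological class if and only if $J(g_t,\partial_tg_t)\equiv0$.
\item[D.] Let $w\in\BB_0^1$ with $J(f_0,w)>0$, and let $0<\gamma<1$. There are a ball $\mathcal V$ about $0$ in $\BB^1_0\cap\Ker J(f_0,\cdot)$ and a homeomorphism
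$$\Psi(u,s)=f_0+u+\psi(u,s)w$$
from $\mathcal V\times(-\epsilon,\epsilon)$ onto a neighborhood of $f_0$, such that $\Psi(u,s)\sim\Psi(u',s')$ if and only if $s=s'$. Each $\Psi(\cdot,s)$ is $C^1$ and tangent to the horizontal distribution, and both $\Psi$ and $\Psi^{-1}$ are $\gamma$-H\"older.
\end{itemize}
\end{thm}

\begin{thm}[Quantitative characterization of deformations]\label{loglip}
Let $f_*\in\UU^2$ be tame and let $w\in\BB^2_0$ satisfy $J(f_*,w)>0$. There are a neighborhood $W$ of $f_*$ in $\UU^2$ and a constant $C$ with the following properties.
\begin{itemize}
\item[A.] For $f,g\in W$ and $v\in\BB^1$,
$$|\hJ(f,v)-\hJ(g,v)|\le C|v|_1\,\ell(|f-g|_1).$$
\item[B.] For every family $f_t$, $0\le t\le1$, in $W$ there is a unique continuous function $\xi$ with $\xi(0)=0$ and $f_t+\xi(t)w\sim f_0$. It is $C^1$, $\xi'(0)=-\hJ(f_0,\partial_tf_t|_{t=0})$, and
$$|\xi(t)|\le C\Big(\int_0^t|J(f_s,\partial_sf_s)|\,ds\Big)^{\exp\left(-C\int_0^t|\partial_sf_s|_1ds\right)} .$$
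\end{itemize}
\end{thm}

We first prove two propositions, which are also used in the later sections. A family $f_t$, defined on an open interval, is {\it transversal} if each $f_t$ is tame and $J(f_t,\partial_tf_t)>0$. By Proposition~\ref{pos} and (\ref{kappa}) this is an open condition, and the choice of sign only orients the parameter. If $(f_t)_{t\in T}$ and $(g_s)_{s\in S}$ are transversal, a {\it holonomy} is a map $H\colon T\to S$ with $f_t\sim g_{H(t)}$ for all $t$. We write $h_t$ and $G_t$ for the functions $h$ and $G$ of this pair.

\begin{pro}\label{hol}
Let $f_t$ and $g_s$ be transversal families in $\UU^1$.
\begin{itemize}
\item[A.] If $t'<t$, then $\bar\nu(f_{t'})<\nu(f_t)$.
\item[B.] Let $f_0\sim g_0$ and let $\delta>0$ be small. For all small enough $t$ and $u\in\BB_0^1$ there is a unique $s\in(-\delta,\delta)$ with $g_s+u\sim f_t$. In particular, holonomies exist locally, and they are continuous and strictly increasing.
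\item[C.] Let $H$ be a holonomy, $t'<t$, $\omega=\nu(f_{t'})$ and $\theta=\Phi_\omega(f_t)$. Then
\begin{equation}\label{pp}
\theta=\int_{t'}^tJ_\omega(f_r,\partial_rf_r)\,dr,\qquad
G_t(\theta)=\int_{H(t')}^{H(t)}J_\omega(g_s,\partial_sg_s)\,ds .
\end{equation}
For $t',t$ near a given $t_0$, both integrands lie in $[C^{-1},C]$.
\end{itemize}
\end{pro}

\begin{proof}[Proof of Claim A]
It suffices to treat $t',t$ near a given $t_0$. Put $\omega=\nu(f_t)$. By Proposition~\ref{pos}, $r\mapsto\Phi_\omega(f_r)$ is strictly increasing near $t_0$. It vanishes at $t$, so $\Phi_\omega(f_{t'})<0$. By Proposition~\ref{knead}.A and B, this is possible only if $\omega>\bar\nu(f_{t'})$.
\end{proof}

\begin{proof}[Proof of Claim B]
By Proposition~\ref{pos} there are $\delta_1>0$ and a neighborhood $O$ of $K(f_0)=K(g_0)$ such that, for $\omega\in O$, the function $r\mapsto\Phi_\omega(f_r)$ has exactly one zero in $[-\delta_1,\delta_1]$. For small $\delta$ and $u$, the family $g_s+u$, $|s|<2\delta$, is transversal and $K(g_s+u)\subset O$.

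Claim A and upper semicontinuity give $\bar\nu(g_{-\delta}+u)<\nu(f_t)<\nu(g_\delta+u)$ for small $t$ and $u$. By Proposition~\ref{knead}.C, $\nu(f_t)\in K(g)$ for some $g=g_s+u$ with $|s|<\delta$. By Proposition~\ref{knead}.D, the zero of $r\mapsto\Phi_{\nu(g)}(f_r)$ is also a zero of $r\mapsto\Phi_{\nu(f_t)}(f_r)$, so it equals $t$. Proposition~\ref{knead}.A now excludes $\nu(g)<\nu(f_t)$. Hence $\nu(g)=\nu(f_t)$. Uniqueness follows from Claim A.
\end{proof}

\begin{proof}[Proof of Claim C]
By Claim A and Proposition~\ref{knead}.A, $\theta>0$ and $\omega$ is an itinerary of $c_1-\theta$ for $f_t$. So $G_t(\theta)=\Phi_\omega(g_{H(t)})$. Since $\Phi_\omega$ vanishes at $f_{t'}$ and at $g_{H(t')}$, we get (\ref{pp}). The bounds come from Proposition~\ref{pos}.
\end{proof}

Put $\varphi_f(\omega)=\log|Df_{\omega_1}(\pi_f(\omega))|$, a continuous function of $(f,\omega)$, and write $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ\sigma^i$.

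\begin{pro}\label{holder}
Let $f_0\sim g_0$ be tame maps in $\UU^1$, let $\gamma>0$, and let $X\subset\Sigma$ contain $\nu(f_0)$. Suppose that for some $\epsilon,C_0>0$
\begin{equation}\label{star}
S_n(\varphi_{g_0}-\gamma\varphi_{f_0})\ge\epsilon n-C_0\quad\text{on }X,\text{ for all }n\ge1.
\end{equation}
Then $G(\theta)\le C\theta^\gamma$, uniformly in $\theta$ and in the pairs $f\sim g$ near $(f_0,g_0)$ with $\nu(f)\in X$.
\end{pro}

\begin{proof}
Put $R(\theta)=G(\theta)/\theta^\gamma$. Let $n=n(\theta)\ge0$ be the first time at which $c$ is interior to $f^n(Q(\theta))$. Then $f^{n+1}(Q(\theta))=Q(\theta')$ with $\theta'\ge\lambda^n\theta/2$. The mean value theorem gives sequences $\omega,\omega'$ which share their first $n$ letters with $\nu(f)$ and satisfy
$$\theta'\le\Lambda e^{S_n\varphi_f(\omega)}\theta,\qquad G(\theta')\ge\tfrac12e^{S_n\varphi_g(\omega')}G(\theta).$$
The functions $\varphi_{f_0}$ and $\varphi_{g_0}$ are uniformly continuous, and $\varphi_f$ and $\varphi_g$ are uniformly close to them. So (\ref{star}) yields $R(\theta)\le Ce^{-\epsilon n/2}R(\theta')$. Fix $N$ so large that $n(\theta)\ge N$ implies $R(\theta)\le R(\theta')$ and $\theta'\ge2\theta$. Iterating, we see that it suffices to bound $R(\theta)$ when $n(\theta)<N$.

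If $c$ is not periodic for $f_0$, then for $f$ near $f_0$ the condition $n(\theta)<N$ bounds $\theta$ from below, and we are done.

Suppose that $c$ has period $p$ for $f_0$, with multipliers $a,-b$ for $f_0$ and $\tilde a,-\tilde b$ for $g_0$. Applying (\ref{star}) to $\nu(f_0)$ gives $\tilde a>a^\gamma$. Let $\tau$ be the small number with $f^{p-1}(c_1-\tau)=c$, and put
$$P(\theta)=c_1-f^p(c_1-\theta),\qquad|\theta|\le\delta,$$
where $\delta$ is small and fixed. Then $P(\tau)=0$, and $DP$ is close to $-b$ on the left of $\tau$ and close to $a$ on the right. Define $\tilde P$ in the same way for $g$. We have $G\circ P=\tilde P\circ G$ on $[0,\delta]$, and $G(\delta)$ is small by the continuity of $h$ in $(f,g,x)$.

If $\tau\le0$, then $f^p$ is monotone on $Q(\delta)$. So for $f$ near $f_0$ the condition $n(\theta)<N$ again bounds $\theta$ from below.

If $\tau>0$, then $P$ has a fixed point $\theta_*>\tau$. The ratio $\theta_*/\tau$ is close to $a/(a-1)$, while $P(0)/\tau$ is close to $b$. Tameness of $f_0$ means that $b>a/(a-1)$, and similarly for $g_0$. So there is a constant $\epsilon_1>0$ with
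\begin{equation}\label{escape}
P(0)\ge(1+\epsilon_1)\theta_*,\qquad G(P(0))\ge(1+\epsilon_1)G(\theta_*).
\end{equation}
Since $\tilde a>a^\gamma$, the quotient $(G(\theta)-G(\theta_*))/(\theta-\theta_*)^\gamma$ does not decrease when $\theta\in(\theta_*,\delta]$ is replaced by $P(\theta)$. Iterating until $\theta>\delta$, we find that it is bounded by a constant. Taking $\theta=P(0)$ and using (\ref{escape}) gives $G(\theta_*)\le C\tau^\gamma$. Hence
$$G(\theta)\le C\max(\theta,\tau)^\gamma\quad\text{for all }\theta.$$
Finally, if $\theta/\tau$ is less than a small constant, then $P([0,\theta])\subset[\theta_*,P(0)]$ by (\ref{escape}). For $f$ near $f_0$ we then have $P^j([0,\theta])\subset[\theta_*,\delta]$ for $1\le j\le N$, so that $n(\theta)\ge N$. Thus $n(\theta)<N$ implies $\tau\le C\theta$, and $R(\theta)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{foliation}: A implies B and C]
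Property B is part of Proposition~\ref{pos}. For C we use \cite[Theorem 1]{BS}. It gives the required equivalence, locally in $t$, near any stably expansive map, that is, any map near which all intervals have iterates longer than a fixed constant. Tame maps form an open set, and they are stably expansive by Proposition~\ref{grow}.B.
\end{proof}

\begin{proof}[Proof of A implies D]
Apply Proposition~\ref{hol}.B with both families equal to $s\mapsto f_0+sw$. For small $(u,s)$ it gives a unique small $\psi(u,s)$ with $f_0+u+\psi(u,s)w\sim f_0+sw$. By Proposition~\ref{hol}.A, different values of $s$ give different classes, and $\psi$ is increasing in $s$.

With $\omega=\nu(f_0+sw)$, the number $\psi(u,s)$ is the unique small zero of $r\mapsto\Phi_\omega(f_0+u+rw)$. By the implicit function theorem and (\ref{kappa}), $\psi$ is $C^1$ in $u$, with uniformly bounded derivative $-\hJ(\Psi(u,s),\cdot)$. This is the tangency claim.

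Condition (\ref{star}) holds with $g_0=f_0$ and $X=\Sigma$, because $\gamma<1$. Apply (\ref{pp}) to the holonomy $\psi(u,\cdot)$ and to its inverse. The constants are uniform in $u$ by Proposition~\ref{pos}. Proposition~\ref{holder} then gives
$$C^{-1}|s-s'|^{1/\gamma}\le|\psi(u,s)-\psi(u,s')|\le C|s-s'|^\gamma .$$
Since $\psi$ is Lipschitz in $u$, both $\Psi$ and $\Psi^{-1}$ are $\gamma$-H\"older. The image of $\Psi$ is the open region between the graphs of $\psi(\cdot,\pm\epsilon)$.
\end{proof}

\begin{proof}[Proof that each of B, C, D implies A]
Suppose that $c$ has period $p$ for $f_0$ and $1/a+1/b\ge1$. Fix a smooth $w\in\BB^1_0$ equal to $1$ near $c$ and to $0$ near $c_1,\dots,c_{p-1}$. Then $J(f_0,w)=1$. There are maps $f$, arbitrarily close to $f_0$ in $\UU^1$, which agree near each $c_i$ with the first order Taylor polynomial of $f_0$ (one-sided at $c$).

For small $t>0$, put $\mu=|Df^{p-1}(c_1)|\,t$. Up to the change of variable $x\mapsto-x$, the map $(f+tw)^p$ is given near $c$ by
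$$F_\mu(x)=\mu+\min(ax,-bx).$$
Since $(a-1)(b-1)\le1$, the interval $[-\mu/(a-1),\mu]$ is invariant under $F_\mu$. Also $F_\mu(\mu x)=\mu F_1(x)$. So the maps $f+tw$, for small $t>0$, all have the same kneading invariant and are conjugate to each other. They are not conjugate to $f$, because $F_\mu(0)\ne0$.

Thus some class is not relatively closed in any given neighborhood of $f_0$, and D fails. Let $\omega$ be the common value of $\nu(f+tw)$. Differentiating $\Phi_\omega(f+tw)=0$ and using (\ref{kappa}) and (\ref{ends}), we get $J(f+tw,w)=0$ for small $t>0$. Since $J(f_0,w)=1$, B fails. The family $f+t^2w$ is horizontal and changes class at $t=0$, so C fails.
\end{proof}

We shall use Osgood's inequality in the following form. If $0\le y\le1$ and $k\ge0$ are continuous, and $y(r)\le E+\int_0^rk\,\ell(y)$ for $0\le r\le t$, then
\begin{equation}\label{osgood}
y(t)\le6E^{\exp(-\int_0^tk)}.
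\end{equation}
To see this, call the right-hand side of the hypothesis $Y(r)$. We may assume $0<E<2$. As long as $Y\le2$, the derivative of $\log\log(6/Y)$ is at least $-k$. If $Y$ reaches $2$, the same estimate shows that the bound in (\ref{osgood}) exceeds $1$.

\begin{proof}[Proof of Theorem~\ref{loglip}]
A. Put $v'=v-\hJ(f,v)w$, so that $J(f,v')=0$ and $|v'|_1\le C|v|_1$. Let $\alpha$ solve (\ref{tce}) for $f$ and $v'$. By (\ref{tele}) applied to $g$, and by Proposition~\ref{alpha},
$$|J(g,v')|=\big|J\big(g,\ \alpha\circ f-\alpha\circ g-(Df-Dg)\alpha\big)\big|\le C|v|_1\,\ell(|f-g|_1).$$
Now divide by $J(g,w)\ge C^{-1}$.

B. Shrink $W$. By Theorem~\ref{foliation}.D, the line through $f_t$ in the direction $w$ meets the class of $f_0$ at exactly one point $f_t+\xi(t)w$ of the chart. The function $\xi$ is $C^1$ and uniformly small, and any continuous solution starting from $0$ coincides with it. Tangency gives $\xi'=-\hJ(f_t+\xi w,\partial_tf_t)$. By A,
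$$|\xi'|\le C|J(f_t,\partial_tf_t)|+C|\partial_tf_t|_1\,\ell(|\xi|),$$
and (\ref{osgood}) applies.
\end{proof}

\section{The H\"older exponent of a holonomy}

The two families need not be close to each other in what follows.

\begin{thm}[Optimal exponent]\label{exponent}
Let $H\colon T\to S$ be a holonomy between transversal families $f_t$ and $g_s$ in $\UU^1$, and put
$$\Gamma=\inf_{t\in T}\gamma(f_t,g_{H(t)}).$$
Then $H$ is locally $\gamma$-H\"older on $T$ for every $0<\gamma<\Gamma$, and for no $\gamma>\Gamma$.
\end{thm}

Given $q\in\Per(f_{t_0})$, let $q(t)$ be its continuation. For $t$ near $t_0$, the orbit of $q(t)$ avoids $c$ and lies in $\AAA(f_t)$. We call $t$ a {\it landing parameter} if $q(t)$ is on the forward orbit of $c$.

\begin{lem}\label{land}
Landing parameters are dense in a neighborhood of $t_0$.
\end{lem}

\begin{proof}
Let $t_1<t_2$ be near $t_0$, and suppose that $t_2$ is not a landing parameter. For $f_{t_2}$, the sequence $\nu(f_{t_1})$ is an itinerary of a point $x<c_1$. Since $q(t_2)\in\AAA(f_{t_2})$, it has an iterated preimage in $(x,c_1)$. The orbit of this preimage is finite and contains neither $c$ nor $c_1$. Its largest point lies in $(x,c_1)$ and has a maximal itinerary $\omega$. Thus $\nu(f_{t_1})<\omega<\nu(f_{t_2})$, and Proposition~\ref{knead}.C gives $t\in[t_1,t_2]$ with $\omega\in K(f_t)$. A shift of $\omega$ is the itinerary of $q$, so $t$ is a landing parameter.
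\end{proof}

\begin{proof}[Proof that exponents above $\Gamma$ fail]
Suppose that $H$ is $\gamma$-H\"older near $t_0$, and let $q\in\Per(f_{t_0})$. At a landing parameter $t$, a fixed iterate of $f_t$ maps each small $Q(\theta)$ diffeomorphically onto an interval with endpoint $q(t)$. The same holds for $g_{H(t)}$. Counting, for each of the two maps, the further iterates needed to reach a fixed small size, we get
$$\lim_{\theta\to0}\frac{\log G_t(\theta)}{\log\theta}=\frac{\chi_{g_{H(t)}}(h_t(q(t)))}{\chi_{f_t}(q(t))}.$$
By (\ref{pp}), this is also the limit of $\log(H(t)-H(t'))/\log(t-t')$ as $t'\uparrow t$. So it is at least $\gamma$. Letting $t\to t_0$ by Lemma~\ref{land}, and then varying $q$, we get $\gamma\le\gamma(f_{t_0},g_{H(t_0)})$.
\end{proof}

\begin{proof}[Proof that exponents below $\Gamma$ hold]
Fix $t_0$ and $\gamma<\Gamma$. By Proposition~\ref{hol}.A, only countably many $f_t$ have a finite critical orbit. Choose $t_2>t_0$, close to $t_0$, such that $f=f_{t_2}$ has an infinite one. Put $g=g_{H(t_2)}$.

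Let $X$ be the set of all itineraries of points of $\AAA(f)$. It is compact and $\sigma X\subset X$. For $t<t_2$ near $t_0$, the sequence $\nu(f_t)$ is an itinerary for $f$ of a point of $Q(C(t_2-t))\subset Q(\eta)$, by (\ref{pp}). Here $C$ and $\eta$ do not depend on $t_2$. So $\nu(f_t)\in X$ for all $t$ near $t_0$.

Let $m$ be an ergodic measure on $X$. Its image under $\pi_f$ is ergodic and carried by $\AAA(f)$. It is either nonatomic or carried by an orbit in $\Per(f)$. In both cases (\ref{blokh}) holds, so $\int(\varphi_g-\Gamma\varphi_f)\,dm\ge0$. If $t_2$ was chosen close enough to $t_0$, it follows that
$$\int(\varphi_{g_{H(t_0)}}-\gamma\varphi_{f_{t_0}})\,dm\ge\tfrac12(\Gamma-\gamma)\log\lambda=:2\epsilon$$
for all ergodic, hence all invariant, probability measures $m$ on $X$. Limits of empirical measures are invariant, so (\ref{star}) holds for the pair $(f_{t_0},g_{H(t_0)})$. By Proposition~\ref{holder} and (\ref{pp}), for $t'<t$ near $t_0$,
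$$H(t)-H(t')\le CG_t(\theta)\le C\theta^\gamma\le C(t-t')^\gamma .\qedhere$$
\end{proof}

\section{Rigidity of holonomies}

We say that two conjugate tame maps are {\it smoothly conjugate on their attractors} if $h$ is a $C^1$ diffeomorphism from some interval $Z$ onto its image. This property passes from $Z$ to $f(Z)$, since $f(Z)$ is the monotone image of a subinterval of $Z$. By Proposition~\ref{grow}.B it then holds on all the intervals $f^n(Q(\eta))$. Finitely many of these cover $\AAA(f)$, and one is a neighborhood of $c$. In particular, $h$ preserves the multiplier of every periodic orbit in $\AAA(f)\setminus\{c\}$, and it preserves $a$ and $b$ when $c$ is periodic.

An increasing function $H$ is {\it quasisymmetric} on an interval if the ratio of $H(t+x)-H(t)$ to $H(t)-H(t-x)$ is bounded away from $0$ and $\infty$ there.

\begin{thm}[Rigidity]\label{rigid}
Let $H\colon T\to S$ be a holonomy between transversal families $f_t$ and $g_s$ in $\UU^2$. Let $\mathcal E$ be the set of $t$ for which $f_t$ and $g_{H(t)}$ are smoothly conjugate on their attractors. Then $H$ has a finite nonzero left derivative at $t$ if and only if $t\in\mathcal E$. In particular $H'=0$ almost everywhere outside $\mathcal E$. Moreover, the following are equivalent.
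\begin{itemize}
\item[A.] $\mathcal E=T$.
\item[B.] $H$ is a $C^1$ diffeomorphism onto its image.
\item[C.] $H$ is locally absolutely continuous.
\item[D.] $H$ is locally $\gamma$-H\"older for every $\gamma<1$.
\item[E.] $H$ is locally quasisymmetric.
\end{itemize}
\end{thm}

We begin in phase space. The first lemma holds however recurrent the critical point is.

\begin{lem}\label{zoom}
Let $f\in\UU^2$. There are an interval $V$, numbers $\theta_j\to0$ and intervals $Z_j\subset Q(\theta_j)$ with $\inf_j|Z_j|/\theta_j>0$, such that each $Z_j$ is mapped monotonically onto $V$ by an iterate of $f$.
\end{lem}

\begin{proof}
If $c$ has period $p$, then $f^p$ is increasing and expanding on a small interval $V=Q(\theta)$, and it fixes $c_1$. Take the successive pullbacks of $V$.

Suppose next that $|c_n|\ge\delta$ for all $n\ge1$. Let $Q(\theta_j)$ be the largest such interval on which $f^j$ is monotone. For some $i<j$, the interval $f^i(Q(\theta_j))$ has endpoints $c$ and $c_{i+1}$, so it contains $[0,\delta]$ or $[-\delta,0]$. Pass to a subsequence and use (\ref{dist}).

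There remains the case where $c$ is recurrent and not periodic. For small $\theta$, put
$$N(\theta)=\min\{n\ge1:|c_n|\le3\theta\},\qquad\epsilon=6\lambda^{1-N(\theta)},\qquad m=\min\{n\ge1:|c_n|\le\epsilon\theta\}.$$
Since $N(\theta)\to\infty$ as $\theta\to0$, we may assume $\epsilon\le1/(2\Lambda)$. Then $m\ge N(\theta)$.

Let $Z$ be the largest interval with right endpoint $c_1$ on which $f^{m-1}$ is monotone. For some $1\le i<m$, the interval $f^{i-1}(Z)$ has endpoints $c$ and $c_i$. So $f^{m-1}(Z)$ has endpoints $c_{m-i}$ and $c_m$, and its length exceeds $\lambda^{m-i}\epsilon\theta$. If $m-i\ge N(\theta)$, this is more than $6\theta$. Otherwise $|c_{m-i}|>3\theta$. In both cases $|f^{m-1}(Z)|>2\theta$.

The two preimages $y$ of $c_1-\theta$ satisfy $2|c_m|\le\theta/\Lambda\le|y|\le\theta$, so $f^{m-1}(Z)$ contains one of them. Define $\theta'$ by $c_1-\theta'\in Z$ and $f^{m-1}(c_1-\theta')=y$. Then $\theta'\le2\lambda^{1-m}\theta\le\epsilon\theta/3$. Hence
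$$\theta'\le\theta/6,\qquad N(\theta)\le m\le N(\theta').$$

Start from a small $\theta_0$, and iterate the construction $\theta\mapsto(\theta',m)$ to obtain sequences $\theta_j$ and $m_j$. For a given $N$, the indices $j$ with $N(\theta_j)=N$ form a finite string of consecutive integers. For all of them $|c_{m_j}|/\theta_j\le6\lambda^{1-N}$. For all but the last we have $m_j=N$, and along these indices the quotient grows by a factor at least $6$ at each step. So its sum over the string is at most $18\lambda^{1-N}$. Therefore $\sum_j(\theta_j+|c_{m_j}|/\theta_j)$ tends to $0$ with $\theta_0$.

Identify each $Q(\theta_j)$ with $[0,1]$ by an increasing affine map, and let $F_j$ be the map $f^{m_j}$ from $Q(\theta_{j+1})$ to $Q(\theta_j)$ in these coordinates. The map $f^{m_j-1}$ sends $Q(\theta_{j+1})$ monotonically onto the interval between $y$ and $c_{m_j}$, and $f$ sends the interval between $y$ and $c$ monotonically onto $Q(\theta_j)$. So by (\ref{dist}), with $e_j=C(\theta_j+|c_{m_j}|/\theta_j)$,
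$$F_j(0)=0,\qquad e^{-e_j}\le DF_j\le e^{e_j}\ \text{ on }[0,1-e_j].$$
Choose $\theta_0$ so that $\sum e_j\le1/10$. Then $F_0\circ\dots\circ F_{j-1}$ is increasing on $[0,1/2]$, with derivative between $1/2$ and $2$. Take for $V$ the left quarter of $Q(\theta_0)$, and for $Z_j$ its pullback.
\end{proof}

\begin{pro}\label{phase}
For conjugate tame maps $f,g\in\UU^2$ the following are equivalent:
\begin{itemize}
\item[A.] They are smoothly conjugate on their attractors.
\item[B.] $\gamma(f,g)\ge1$.
\item[C.] $G(\theta)/\theta$ has a finite nonzero limit as $\theta\to0$.
\end{itemize}
\end{pro}

\begin{proof}
We have already seen that A implies B.

Assume B. We use two classical facts. First, $f$ has a unique absolutely continuous invariant probability $\mu_f$. It is ergodic, and its density $\rho_f$ has bounded variation \cite{LaY}, \cite{LiY}. Second, a nonatomic ergodic measure $\mu$ has entropy at most $\int\log|Df|\,d\mu$ \cite{Ho}, with equality if and only if $\mu=\mu_f$ \cite{Le}.

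The density $\rho_f$ is bounded below by a positive constant on some interval, hence on $Q(\eta)$ by invariance and Proposition~\ref{grow}.B. So it has a positive left limit at $c_1$, and $\mu_f(\AAA(f))=1$ by ergodicity. The same holds for $g$. The measure $\mu=(h^{-1})_*\mu_g$ has entropy $\int\log|Dg\circ h|\,d\mu$, which is at least $\int\log|Df|\,d\mu$ by (\ref{blokh}). So $\mu=\mu_f$. The identity $\mu_f(Q(\theta))=\mu_g(h(Q(\theta)))$ now gives C.

Assume C, and let $f^{n_j}\colon Z_j\to V$ be given by Lemma~\ref{zoom}. On $V$ we have
$$h=g^{n_j}\circ h\circ(f^{n_j}|Z_j)^{-1}.$$
Rescale $Z_j$ and $h(Z_j)$ to $[0,1]$. By C, the middle factor tends uniformly to the identity. By (\ref{dist}) and the Arzel\`a--Ascoli theorem, the outer factors converge along a subsequence to $C^1$ diffeomorphisms. So $h$ is a $C^1$ diffeomorphism on $V$, which is A.
\end{proof}

The second lemma says that, after an arbitrarily small change of parameter, any small interval near $c$ is an increasing image of a left neighborhood of the critical value. We first fix some inverse branches.

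Given $t_0$, choose $q\in\Per(f_{t_0})$ in the interior of $Q(\eta)$. There are neighborhoods $T_0$ of $t_0$, $U$ of $q$ and $V$ of $c$, all intervals, such that for $t\in T_0$ we have $U\subset Q(\eta)$ and the following inverse branches of iterates of $f_t$ exist:
\begin{itemize}
\item[-] an increasing contraction $B_t\colon U\to U$ fixing $q(t)$;
\item[-] an increasing branch $E_t^+\colon V\to U$ and a decreasing branch $E_t^-\colon V\to U$.
\end{itemize}
They depend continuously on $t$ in the $C^1$ topology. For $B_t$, use twice the period of $q$. For $E_t^\pm$, take an iterated preimage of $c$ slightly to the left of $c_1$. Its two preimages are close to $c$, and they reach $c$ with opposite orientations. Pull them back to the interior of $U$ along the orbit of an iterated preimage of $c$.

\begin{lem}\label{place}
If $T_0$ is small enough, then for every interval $Z\subset V$ there is a dense set of $t\in T_0$ for which an iterate of $f_t$ maps some $Q(\theta)$ increasingly onto $Z$.
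\end{lem}

\begin{proof}
By Lemma~\ref{land}, it suffices to find such $t$ arbitrarily near a parameter $t_1$ with $f^n_{t_1}(c_1)=q(t_1)$. For $t$ near $t_1$, the map $f_t^n$ is a diffeomorphism on a fixed neighborhood $Y$ of $f_{t_1}(c)$, and $f_t^n(Y)$ contains a fixed neighborhood of $q(t_1)$. Let $E_t$ be the one of $E_t^\pm$ with the same orientation as $f_t^n|Y$.

With $\omega=\nu(f_{t_1})$, we have $f_t^n(\pi_{f_t}(\omega))=q(t)$, and $\Phi_\omega(f_t)$ changes sign at $t_1$. So $f_t^{n+1}(c)-q(t)$ changes sign at $t_1$. Let $z$ be the right endpoint of $Z$. Since $B_t^j\circ E_t\to q(t)$ uniformly as $j\to\infty$, for large $j$ there is $t$, as near $t_1$ as we like, with $f_t^{n+1}(c)=B_t^j(E_t(z))$. The increasing inverse branch $(f_t^n|Y)^{-1}\circ B_t^j\circ E_t$ is then defined on $V$ and sends $z$ to $f_t(c)$.
\end{proof}

\begin{proof}[Proof of the first claim of Theorem~\ref{rigid}]
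Fix $t$ and let $t'\uparrow t$. The limit points of $\nu(f_{t'})$ lie in $K(f_t)$ and are at most $\nu(f_t)$. So $\nu(f_{t'})\to\nu(f_t)$. By (\ref{pp}), there are $J_1,J_2>0$ such that $\theta=\theta(t')$ satisfies
$$\frac{\theta(t')}{t-t'}\to J_1,\qquad \frac{G_t(\theta(t'))}{H(t)-H(t')}\to J_2 .$$
Every small $\theta$ lies between two values $\theta(t')$ whose ratio is close to $1$, and $G_t$ is monotone. Hence $H$ has a finite nonzero left derivative at $t$ if and only if $G_t(\theta)/\theta$ has a finite nonzero limit. Apply Proposition~\ref{phase}.
\end{proof}

It is clear that B implies C, D and E.

\begin{proof}[Proof of A implies B]
Fix $t_0$, and take $U$, $V$, $B_t$ and $E_t^+$ as above. Each $h_t$ is a $C^1$ diffeomorphism on $U$. If $B_t$ inverts $f_t^m$, then $h_t=g_{H(t)}^{jm}\circ h_t\circ B_t^j$ on $U$. Differentiate, use (\ref{dist}), and let $j\to\infty$. This gives
$$|\log Dh_t(x)-\log Dh_t(y)|\le C\big(|x-y|+|h_t(x)-h_t(y)|\big),\qquad x,y\in U.$$
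Since $h_t(x)$ is continuous in $(t,x)$, the Arzel\`a--Ascoli theorem shows that $h_t\to h_{t_0}$ in $C^1(U)$ as $t\to t_0$. By means of $E_t^+$, the same holds in $C^1(V)$. Applying the dynamics once more, we see that $G_t(\theta)/\theta$ has a limit $M\in(0,\infty)$ as $(t,\theta)\to(t_0,0)$.

Let $t'<t$ both tend to $t_0$, along a sequence for which $\nu(f_{t'})$ converges. Its limit $\omega$ lies in $K(f_{t_0})$. With $s_0=H(t_0)$, formulas (\ref{pp}) and (\ref{kappa}) give
$$\frac{H(t)-H(t')}{t-t'}\ \longrightarrow\ M\,\frac{\kappa_{f_{t_0}}(\omega)\,J(f_{t_0},\partial_tf_t|_{t=t_0})}{\kappa_{g_{s_0}}(\omega)\,J(g_{s_0},\partial_sg_s|_{s=s_0})}.$$
The two factors $\kappa$ are equal, since in the periodic case $h_{t_0}$ preserves $a$ and $b$. So the limit is positive and independent of the sequence. As this holds at every $t_0$, $H$ is $C^1$ with $H'>0$.
\end{proof}

\begin{proof}[Proof that C or D implies A]
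Under D, Theorem~\ref{exponent} gives $\Gamma\ge1$, and Proposition~\ref{phase} applies. Under C, the strictly increasing function $H$ has a finite positive derivative on a dense set, so $\mathcal E$ is dense. Let $t_0\in T$ and $q\in\Per(f_{t_0})$. For $t\in\mathcal E$ near $t_0$, the points $q(t)\in\AAA(f_t)$ and $h_t(q(t))$ have the same multiplier. By continuity this also holds at $t_0$. So $\gamma(f_{t_0},g_{H(t_0)})=1$, and $t_0\in\mathcal E$.
\end{proof}

\begin{proof}[Proof of E implies A]
Fix $t_0$, and put $f=f_{t_0}$ and $g=g_{H(t_0)}$. Let $\RR\subset(0,\infty)^2$ be the set of limit points of
$$\Big(\frac{\theta_2-\theta_1}{\theta_1},\ \frac{G_t(\theta_2)-G_t(\theta_1)}{G_t(\theta_1)}\Big)\qquad\text{as }t\to t_0\text{ and }0<\theta_1<\theta_2\to0.$$
We establish three properties of $\RR$.

{\it (i) On any subset of $\RR$, one coordinate is bounded if and only if the other is.} By quasisymmetry, doubling $x$ multiplies $H(t)-H(t-x)$ by a factor between $1+C^{-1}$ and $1+C$. Together with (\ref{pp}) and the monotonicity of $G_t$, this shows that $G_t(\theta)$ is comparable to $H(t)-H(t-\theta)$, uniformly for $t$ near $t_0$ and small $\theta$. So, up to constant factors, $G_t(\theta_2)/G_t(\theta_1)$ lies between two fixed positive powers of $\theta_2/\theta_1$.

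{\it (ii) Let $q\in\Per(f)$, let $m$ be twice its period, and put $M=Df^m(q)$ and $\tilde M=Dg^m(h(q))$. Then $(M^n-1,\tilde M^n-1)\in\RR$ for all $n\ge1$.} At a landing parameter $t$, some $f_t^k$ is a local diffeomorphism sending $c_1$ to $q(t)$. For small $\theta_1$, define $\theta_2$ by $f_t^k(Q(\theta_2))=f_t^{k+nm}(Q(\theta_1))$. Let $\theta_1\to0$, and then let $t\to t_0$ by Lemma~\ref{land}.

{\it (iii) Put $\beta=1+|Df_L(c)/Df_R(c)|$ and $\tilde\beta=1+|Dg_L(c)/Dg_R(c)|$. If $(x,y)\in\RR$, then $(x/\beta,y/\tilde\beta)\in\RR$.} Take a sequence of triples $(t,\theta_1,\theta_2)$ realizing $(x,y)$. Define $z_2<z_1<c<z_0$ by
$$f_t(z_2)=c_1-\theta_2,\qquad f_t(z_1)=f_t(z_0)=c_1-\theta_1.$$
Along the sequence,
\begin{equation}\label{fold}
\frac{z_1-z_2}{z_0-z_1}\to\frac x\beta,\qquad\frac{h_t(z_1)-h_t(z_2)}{h_t(z_0)-h_t(z_1)}\to\frac y{\tilde\beta}.
\end{equation}
Keep the points $z_i$ fixed, and apply Lemma~\ref{place} to $Z=[z_2,z_0]$. It gives parameters $\tilde t$, which we take so close to $t$ that $\tilde t\to t_0$ and (\ref{fold}) still holds with $h_{\tilde t}$. An iterate of $f_{\tilde t}$ maps some $Q(\tilde\theta_2)$ increasingly onto $[z_2,z_0]$, and some $Q(\tilde\theta_1)$ onto $[z_1,z_0]$. The lengths of $Z$ and $h_{\tilde t}(Z)$ tend to $0$. So $\tilde\theta_2\to0$, and by (\ref{dist}) the distortions of this iterate, and of the same iterate of $g_{H(\tilde t)}$, tend to $1$. Hence the triples $(\tilde t,\tilde\theta_1,\tilde\theta_2)$ realize $(x/\beta,y/\tilde\beta)$.

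By (ii) and (iii), $\big((M^n-1)\beta^{-j},(\tilde M^n-1)\tilde\beta^{-j}\big)\in\RR$ for all $n\ge1$ and $j\ge0$. Choose $j=j(n)$ so that the first coordinate stays comparable to $1$, and then so that the second does. By (i),
$$\frac{\chi_g(h(q))}{\chi_f(q)}=\frac{\log\tilde M}{\log M}=\frac{\log\tilde\beta}{\log\beta}.$$
The right-hand side does not depend on $q$, so $\gamma(f,g)\gamma(g,f)=1$. One of the two factors is at least $1$, and Proposition~\ref{phase} gives $t_0\in\mathcal E$.
\end{proof}

We conclude with two consequences. The first shows that the modulus in Theorem~\ref{loglip}.A cannot be improved anywhere, and that Theorem~\ref{foliation}.D fails for $\gamma=1$, however smooth the maps are.

\begin{cor}\label{optimal}
Let $k\ge2$ and let $f_0\in\UU^k$ be tame. Every neighborhood of $f_0$ in $\UU^k$ contains a rectangle $\{f_0+ru+sw: 0\le r\le1,\ |s|<\delta\}$, with $u$ and $w$ of class $C^\infty$, which has the following properties.
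\begin{itemize}
\item[A.] The holonomy from the side $r=0$ to the side $r=1$, defined near $s=0$, has zero derivative almost everywhere. On no interval is it quasisymmetric, or H\"older with all exponents less than $1$.
\item[B.] The function $f\mapsto\hJ(f,u)$ has no modulus of continuity $o(\ell)$ on the rectangle.
\end{itemize}
\end{cor}

\begin{proof}
Take $q\in\Per(f_0)$. Let $w$ be a bump function at $c$ which vanishes near the orbit of $q$ and has $J(f_0,w)>0$. Let $u$ be small and supported near $q$, with $u(q)=0$ and $Du(q)\ne0$. The orbit of $q$ is the same for all maps of the rectangle. It lies in their attractors and is fixed by the conjugacies. Its multiplier takes one value for $r=0$ and another for $r=1$. So $\mathcal E=\emptyset$, and Theorem~\ref{rigid} gives A.

The classes meet the rectangle along solutions of $ds/dr=-\hJ(f_0+ru+sw,u)$. With a modulus $o(\ell)$, inequality (\ref{osgood}) would apply to the difference of two nearby solutions with an arbitrarily small constant $k$. The holonomy would then be locally H\"older with every exponent less than $1$, contradicting A.
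\end{proof}

By Parry's theorem \cite{Pa}, the hypothesis of the last corollary holds when each $f_t$ is topologically mixing on $[c_2,c_1]$.

\begin{cor}\label{entropy}
Let $(f_t)_{t\in T}$ be a transversal family in $\UU^1$, each member of which is conjugate to a tent map $g_s(x)=s-1-s|x|$ with $\sqrt2<s<2$. Then $t\mapsto h_{\rm top}(f_t)$ is strictly increasing, and the supremum of the exponents with which it is locally H\"older on $T$ is
$$\inf_{t\in T}\ \inf_{q\in\Per(f_t)}\frac{h_{\rm top}(f_t)}{\chi_{f_t}(q)}.$$
For a family in $\UU^2$, the derivative of the entropy vanishes at almost every $t$ for which $\chi_{f_t}$ is not constant on $\Per(f_t)$. In this case the entropy is locally absolutely continuous if and only if $\chi_{f_t}\equiv h_{\rm top}(f_t)$ on $\Per(f_t)$ for every $t$.
\end{cor}

\begin{proof}
Since $h_{\rm top}(g_s)=\log s=\chi_{g_s}$, everything follows from Theorems~\ref{exponent} and \ref{rigid} and Proposition~\ref{phase}, once we know that the family $g_s$ is transversal. This is well known, but here is a verification.

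Write $g_s^i(c)=(s-1)u_i$. Then $u_1=1$, $u_2=1-s$, $u_{i+1}=1-s|u_i|$ and $|u_i|\le1$. If $c$ has period $p$, then $p\ge3$ and $a=b=s^p>2$, so $g_s$ is tame. Taking $\alpha(x)=x$ in (\ref{tele}) gives $J(g_s,1)=0$. Since $\partial_sg_s=1-|x|$,
$$\frac{J(g_s,\partial_sg_s)}{s-1}\ \ge\ \frac{2s-1}{s^2}-\sum_{i\ge3}\frac{|u_i|}{s^i}.$$
The sum is at most $s^{-2}/(s-1)$, which suffices for $s>3/2$. For $\sqrt2<s\le3/2$ we have $0<u_3<1/s$, so $|u_3|+|u_4|/s=1/s$ and the sum is at most $s^{-3}/(s-1)$. This suffices because $s(s-1)(2s-1)>1$.
\end{proof}

\end{document}
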